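\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\inte}{\mathrm{int}\,}

\title{Positive Ricci curvature and the topology of convex boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a compact manifold has positive Ricci curvature and convex boundary, then its fundamental group is finite and is a quotient of the fundamental group of the boundary. We prove that these classical restrictions are the only ones: every epimorphism from a finitely presented group onto a finite group occurs. In each dimension $n\geq 7$, every finitely presented group is the fundamental group of a totally geodesic hypersurface in a closed, simply connected manifold of positive Ricci curvature. In the same dimensions we construct compact contractible manifolds with positive Ricci curvature and strictly convex boundary that are not homeomorphic to a disc.
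\end{abstract}

{\small\tableofcontents}

\section{Introduction}

One way to study a closed manifold of positive curvature is to cut it along a totally geodesic hypersurface. Many constructions go in the opposite direction and assemble a closed manifold from pieces with convex boundary. In both cases one would like to know what these pieces can look like.

For positive sectional curvature the answer is simple: a compact manifold with non-empty convex boundary is a disc \cite{GM}. In dimension three the same is true for positive Ricci curvature \cite{MSY,FL}. In higher dimensions there are other pieces, such as Perelman's punctured projective plane \cite{Per} and its generalizations \cite{Bur}. Their fundamental groups are still restricted. Let $X$ be compact and connected, with positive Ricci curvature and non-empty convex boundary. Myers' argument shows that $\pi_1X$ is finite. Theorems of Frankel and Lawson \cite{Fra,Law} show that $\partial X$ is connected and that
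\begin{equation}
\label{eq:incl}
\pi_1(\partial X)\longrightarrow \pi_1(X)
\end{equation}
is surjective. For related results under non-negative Ricci curvature we refer to \cite{Wan,YZ}.

\subsubsection*{Two gaps in the higher-dimensional theory}

The first gap concerns the group $\pi_1(\partial X)$. It can be infinite, as one sees from the product of a two-dimensional hemisphere with a round sphere. To our knowledge it has remained open whether it is subject to any restriction, or more generally which homomorphisms occur in \eqref{eq:incl}.

The second gap concerns the disc. The examples mentioned above differ from a disc already in homology. Sweeney \cite{Swe} has asked which curvature conditions single out the disc among compact \emph{contractible} manifolds. He observes that positive scalar curvature together with convexity does not suffice. In the other direction, he proves that a contractible manifold of dimension $n=4$ or $n=5$ with convex boundary and $n-1\leq\Ric\leq\frac12n(n-1)$ is homeomorphic to a disc, assuming $\pi_3(X,\partial X)=0$ if $n=5$. This leaves open whether positive Ricci curvature and convexity alone characterize the disc, as they do in dimension three.

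\subsubsection*{Weights and drilling}

To approach both questions we need a modification of Ricci-positive metrics that can produce complicated topology. The surgery theorems of Sha and Yang \cite{SY} and of Reiser \cite{Rei}, and their weighted versions due to Reiser and Tripaldi \cite{RT}, apply to spheres whose neighbourhoods have a special geometry. We will have to operate along submanifolds whose geometry is not under our control.

We gain the necessary room from a warped product with a small two-sphere. Its Ricci curvature is governed by a Bakry--\'Emery tensor on the base, see \cite{Lott}. Hupp, Naber and Wang \cite{HNW} have used such a sphere to change the topology of a manifold near points. We show that \emph{any} neat submanifold of codimension at least three can be drilled out of the base, in such a way that the Bakry--\'Emery tensor stays positive and the new boundary is strictly convex. If the submanifold lies in the mirror of a reflection, then it has codimension at least two in the mirror. Thus the drilling can change the fundamental group of the mirror, while it preserves that of the base.

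\subsubsection*{Results of this article}

Our main result closes the first gap, and closes the second one in dimensions $n\geq7$.

\begin{maintheorem}
\label{th:main}
Let $\Gamma$ be a finitely presented group.
\begin{enumerate}[(i)]
\item
Let $p\colon\Gamma\to G$ be an epimorphism onto a finite group, and let $l\geq2$ be the dimension of some closed manifold with positive Ricci curvature and fundamental group $G$. For every $n\geq l+5$ there is a compact connected $n$-manifold $X$ with positive Ricci curvature and strictly convex boundary such that \eqref{eq:incl} is isomorphic to $p$.
\item
Suppose $H_1(\Gamma;\Z)=H_2(\Gamma;\Z)=0$. For every $n\geq10$ there is a compact contractible $n$-manifold $X$ with positive Ricci curvature and strictly convex boundary such that $\pi_1(\partial X)\cong\Gamma$. If $\Gamma$ has a presentation with equally many generators and relators, then $n\geq7$ suffices.
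\end{enumerate}
In both cases the double of $X$ carries a metric of positive Ricci curvature that is invariant under the reflection in $\partial X$.
\end{maintheorem}

A number $l$ as in (i) always exists, because $G$ embeds in some $\mathrm{SU}(k)$. For the trivial group we can take $l=2$. The assumptions on the groups cannot be weakened. For (i) this is the content of the theorems of Myers, Frankel and Lawson. In (ii) the boundary is a homology sphere, which forces $H_1(\Gamma;\Z)=H_2(\Gamma;\Z)=0$ \cite{Ker}. We spell out three consequences.

\begin{maincorollary}
\label{co:main}
Let $n\geq7$.
\begin{enumerate}[(i)]
\item
There are infinitely many pairwise non-homeomorphic compact contractible $n$-manifolds with positive Ricci curvature and strictly convex boundary.
\item
The standard sphere $S^n$ has a metric of positive Ricci curvature with an isometric involution whose fixed point set is a homology $(n-1)$-sphere with infinite fundamental group.
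\item
Every finitely presented group is the fundamental group of a connected totally geodesic hypersurface in a closed, simply connected $n$-manifold of positive Ricci curvature.
\end{enumerate}
\end{maincorollary}

In particular, Lawson's unknottedness theorem for minimal surfaces in Ricci-positive three-spheres \cite{Law} has no counterpart in these dimensions, even for totally geodesic homology spheres. Our method does not decide the two questions in dimensions $4$, $5$ and $6$.

\subsubsection*{Method of proof and organization}

The analytic part consists of Sections \ref{sec:weights} and \ref{sec:drilling}. We insert a small copy of an explicit asymptotically flat model into each normal disc of a submanifold, and we repair the resulting errors by a conformal change (Proposition \ref{prop:drill}). The model is the static scalar field solution of Fisher and Janis--Newman--Winicour, in the higher-dimensional form of \cite{XZ}. Its relative, the Schwarzschild metric, was used for surgery by Anderson \cite{And}. The use of a superharmonic conformal factor that is singular in codimension at least three goes back to the work of Schoen and Yau on scalar curvature \cite{SchY}.

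In Section \ref{sec:closing} we pass from weighted manifolds to Ricci curvature, using Perelman's gluing theorem. The outcome is a metric on the exterior of a thickened domain (Theorem \ref{th:exterior}). Section \ref{sec:domains} provides the domains. For acyclic domains, the exteriors are contractible manifolds of the kind first constructed by Newman \cite{New}. In Section \ref{sec:proof} we combine these results.

\section{Weighted manifolds with convex boundary}
\label{sec:weights}

In this section we introduce the curvature condition that is preserved by drilling, and we describe the geometry that will be inserted in the normal directions.

\subsection{Admissible weights and conformal changes}

Products of one-forms are symmetric products. Second fundamental forms are taken with respect to the outward normal, so that Euclidean balls are strictly convex. Thus, if $Q=\{t\leq0\}$ with $\dd t\neq0$ along $\partial Q$, then $\partial Q$ is strictly convex if and only if $\nabla^2t$ is positive definite on $\ker\dd t$ along $\partial Q$. For a metric $g$ and a function $f$ we write
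\[
\Ric_{g,f}:=\Ric_g+\nabla^2f,\qquad
\RR(g,f):=\Ric_{g,f}-\tfrac12\dd f^2,\qquad
\Delta_{g,f}u:=\Delta u-\langle\dd f,\dd u\rangle .
\]

\begin{definition}
Let $Q$ be a compact manifold, possibly without boundary. A pair $(g,f)$ on $Q$ is \emph{admissible} if $\RR(g,f)$ is positive definite and $\partial Q$ is strictly convex with respect to $g$.
\end{definition}

No boundary condition is imposed on $f$, and $\partial Q$ may be disconnected.

\begin{lemma}
\label{lem:conformal}
Let $m=\dim Q$, let $u$ and $t$ be smooth functions, and put $\tilde g=e^{2u}g$ and $\tilde f=f+(m-2)u$. Then $\Delta_{\tilde g,\tilde f}=e^{-2u}\Delta_{g,f}$, and
\begin{align}
\Ric_{\tilde g,\tilde f}&=\Ric_{g,f}-(\Delta_{g,f}u)\,g-2\,\dd u\,\dd f-(m-2)\,\dd u^2,\label{eq:conf1}\\
\RR(\tilde g,\tilde f)&=\RR(g,f)-(\Delta_{g,f}u)\,g-m\,\dd u\,\dd f-\tfrac12m(m-2)\,\dd u^2,\label{eq:conf2}\\
\tilde\nabla^2t&=\nabla^2t+\langle\dd u,\dd t\rangle\,g\qquad\text{on }\ker\dd t.\label{eq:conf3}
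\end{align}
\end{lemma}

\begin{proof}
All claims follow by substitution into the standard formulas
\begin{align*}
\Ric_{\tilde g}&=\Ric_g-(m-2)(\nabla^2u-\dd u^2)-\big(\Delta u+(m-2)|\dd u|^2\big)g,\\
\tilde\nabla^2F&=\nabla^2F-2\,\dd u\,\dd F+\langle\dd u,\dd F\rangle\,g.\qedhere
\end{align*}
\end{proof}

The point of \eqref{eq:conf2} is that the Hessian of $u$ has cancelled. Hence a small superharmonic function improves the curvature in all directions.

\subsection{A model for the normal directions}

We write $r=|y|$ for $y\in\R^q$.

\begin{lemma}
\label{lem:model}
Let $q\geq3$. There are smooth radial functions $\phi\geq0$ and $\psi$ on $\{r\geq1\}\subseteq\R^q$, and constants $c,C>0$, such that the metric $g_*=e^{2\phi}|\dd y|^2$ has the following properties:
\begin{enumerate}[(i)]
\item $|\partial^j\phi|+|\partial^j\psi|\leq Cr^{-1-j}$ for $j=0,1,2$.
\item $\Ric_{g_*,\psi}\geq\frac34\dd\psi^2$.
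\item $\Delta_{g_*,\psi}\log r\geq c\,r^{-2}$.
\item The $g_*$-Hessian of $r$ is negative definite on $\ker\dd r$ along $\{r=1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k:=q-2$ and $\gamma:=\sqrt{8/7}$. Since $\gamma>1$, there is $x_0\in(0,1)$ with $1+x_0^2<2\gamma x_0$. We define
\[
x:=x_0r^{-k},\qquad \ell:=\log\frac{1+x}{1-x},\qquad \eta:=-\log(1-x^2),\qquad \psi:=\gamma\ell,\qquad \phi:=\frac{\psi-\eta}{k}.
\]
Then $k\phi=(\gamma+1)\log(1+x)-(\gamma-1)\log(1-x)\geq0$, and (i) holds because $k\geq1$.

Let a dot denote $r\frac{\dd}{\dd r}$. From $\dot x=-kx$ we obtain
\begin{equation}
\label{eq:ode}
\dot\ell=-\frac{2kx}{1-x^2},\qquad
\dot\eta=-\frac{2kx^2}{1-x^2},\qquad
\ddot\ell=(\dot\eta-k)\dot\ell,\qquad
\ddot\eta=\dot\ell^2=\dot\eta^2-2k\dot\eta .
\end{equation}
Let $\Delta_\eta$ be the Euclidean Laplacian with weight $\eta$. The Euclidean Hessian of a radial function $F$ and its weighted Laplacian are given by
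\[
r^2\nabla^2F=(\ddot F-2\dot F)\,\dd r^2+\dot F\,|\dd y|^2,\qquad
r^2\Delta_\eta F=\ddot F+(k-\dot\eta)\dot F .
\]
By \eqref{eq:ode} we have $\Delta_\eta\ell=0$ and $r^2\Delta_\eta\eta=-k\dot\eta$, so that $r^2\Delta_\eta\phi=\dot\eta$.

Since $\psi=\eta+k\phi$, the pair $(g_*,\psi)$ arises from $(|\dd y|^2,\eta)$ as in Lemma \ref{lem:conformal}. The multiples of $|\dd y|^2$ cancel in \eqref{eq:conf1}, and we are left with
\[
r^2\Ric_{g_*,\psi}
=\big(\ddot\eta-2\dot\eta-2\dot\phi\dot\eta-k\dot\phi^2\big)\dd r^2
=\Big(\ddot\eta-2\dot\eta+\frac{\dot\eta^2-\dot\psi^2}{k}\Big)\dd r^2
=\frac{k+1-\gamma^2}{k}\,\dot\ell^2\,\dd r^2 .
\]
Thus $\Ric_{g_*,\psi}=\frac{7k-1}{8k}\dd\psi^2$, which shows (ii).

Next, $r^2\Delta_{g_*,\psi}\log r=e^{-2\phi}(k-\dot\eta)$. This shows (iii), as $\dot\eta<0$ and $\phi$ is bounded. Finally, by \eqref{eq:conf3} the $g_*$-Hessian of $r$ on $\ker\dd r$ is $r^{-1}(1+\dot\phi)|\dd y|^2$, and
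\[
1+\dot\phi=\frac{1+x^2-2\gamma x}{1-x^2}.
\]
This is negative at $r=1$ by the choice of $x_0$.
\end{proof}

For $\delta>0$ we put $\phi_\delta(y):=\phi(y/\delta)$ and $\psi_\delta(y):=\psi(y/\delta)$ on $\{r\geq\delta\}$. Properties (ii) and (iii) hold for the rescaled model with the same constant, and (iv) holds along $\{r=\delta\}$. The bound in (i) becomes $C\delta r^{-1-j}$.

\section{Drilling along submanifolds}
\label{sec:drilling}

Here we prove that admissible pairs survive the removal of a thin tube. In Section \ref{sec:insert} we insert the model and estimate the errors, and in Section \ref{sec:correct} we absorb them.

\subsection{Statement and setting}

A submanifold $Z\subseteq Q$ is \emph{neat} if $\partial Z=Z\cap\partial Q$ and $Z$ is transverse to $\partial Q$. Its \emph{exterior} is the complement of an open tubular neighbourhood, with corners rounded.

\begin{proposition}
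\label{prop:drill}
Let $(g,f)$ be an admissible pair on a compact $m$-manifold $Q$, invariant under an involution $\tau$. Let $Z$ be a compact neat submanifold of codimension $q\geq3$ that is fixed pointwise by $\tau$ and meets $\partial Q$ orthogonally. Then $Z$ has a $\tau$-invariant exterior that carries a $\tau$-invariant admissible pair.
\end{proposition}

The proof occupies the rest of this section. We attach an external collar to $Q$ and extend $\tau$, $g$, $f$ and $Z$ equivariantly. We fix an invariant function $t$ with $Q=\{t\leq0\}$ and $\dd t\neq0$ along $\partial Q$. If $\partial Q$ is empty, all statements involving $t$ are to be omitted.

Near $Z$, let $r$ be the distance to the extended submanifold, and let $\pi$ be the nearest point projection. Let $P$ be the $g$-orthogonal projection onto $\ker\dd\pi$, and put $g_\perp(v,v):=|Pv|^2$. The tensor $g_\perp$ is smooth, also along $Z$. The gradient of $r$ lies in $\ker\dd\pi$.

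For estimates at a given point we use Fermi coordinates $(z,y)\in\R^{m-q}\times\R^q$. Here $z$ are normal coordinates on the extended submanifold, centred at the projection of the point, and $y$ refers to an orthonormal frame of the normal bundle. Then $r=|y|$, and the point has coordinates $(0,y)$. The coordinates can be chosen so that $g$, $g_\perp$, $f$ and $t$ have uniformly bounded derivatives. At $(0,y)$ we have
\begin{equation}
\label{eq:fermi}
g=|\dd z|^2+|\dd y|^2+O(r),\qquad g_\perp=|\dd y|^2+O(r).
\end{equation}

We will choose four parameters in the order $r_0,L,K,\delta$. The positive constants $c$ and $C$, and those implicit in the symbol $O$, may change from line to line, but they do not depend on these parameters.

\subsection{Inserting the model}
\label{sec:insert}

Let $r_0<1$ be smaller than the radius of a tubular neighbourhood. Let $\chi=\chi(r)$ take values in $[0,1]$, be equal to $1$ for $r\leq r_0/2$, and vanish for $r$ close to or larger than $r_0$. For $0<\delta<r_0/2$ we define on $Q\cap\{r\geq\delta\}$
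\[
w:=\chi\,(e^{2\phi_\delta}-1),\qquad g_\delta:=g+w\,g_\perp,\qquad f_\delta:=f+\chi\psi_\delta .
\]
These are $\tau$-invariant, and $g\leq g_\delta\leq Cg$. We write $\nabla_\delta$ and $\langle-,-\rangle_\delta$ for the connection and the inner product of $g_\delta$, and $\Delta_\delta:=\Delta_{g_\delta,f_\delta}$. On the inner region $U:=Q\cap\{\delta\leq r\leq r_0/2\}$ we have $\chi=1$, and hence
\begin{equation}
\label{eq:decay}
|\partial^jw|+|\partial^j\psi_\delta|\leq C\delta r^{-1-j}\qquad(j=0,1,2).
\end{equation}

\begin{lemma}
\label{lem:errors}
The following estimates hold on $U$:
\begin{enumerate}[(i)]
\item $\RR(g_\delta,f_\delta)\geq(c-C\delta r^{-2})\,g+\frac14\dd\psi_\delta^2$.
\item $\Delta_\delta\log r\geq c\,r^{-2}-Cr^{-1}$.
\item Along $\{r=\delta\}$ we have $-\nabla_\delta^2r\geq-Cg$ on $\ker\dd r$.
\item Along $\partial Q$ we have $|\langle\dd r,\dd t\rangle_\delta|\leq Cr$, and $\nabla_\delta^2t\geq(c-C\delta r^{-1})\,g$ on $\ker\dd t$.
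\end{enumerate}
\end{lemma}

\begin{proof}
We compare with the metric $\bar g:=|\dd z|^2+e^{2\phi_\delta}|\dd y|^2$ and the weight $\psi_\delta$, i.e. with the product of a Euclidean space and the rescaled model.

In coordinates, $\Ric_{g_\delta,f_\delta}$ is a sum of terms of the types $\partial^2g_\delta$, $\partial g_\delta\,\partial g_\delta$, $\partial^2f_\delta$ and $\partial g_\delta\,\partial f_\delta$, with coefficients that are smooth functions of $g_\delta$. We substitute $g_\delta=g+wg_\perp$ and $f_\delta=f+\psi_\delta$. Then we sort the terms by the total number $j$ of derivatives that fall on $w$ and $\psi_\delta$.
\begin{itemize}
\item
The terms with $j=0$ depend smoothly on $w$, and they add up to $\Ric_{g,f}$ if $w=0$. Their sum is therefore $\Ric_{g,f}+O(\delta r^{-1})$.
\item
The terms with $j=1$ are $O(\delta r^{-2})$ by \eqref{eq:decay}.
\item
The terms with $j=2$ are $O(\delta r^{-3})$ and contain no derivative of $g$, $g_\perp$ or $f$. If we replace the values of $g$ and $g_\perp$ by $|\dd z|^2+|\dd y|^2$ and $|\dd y|^2$, they change by $O(\delta r^{-2})$, due to \eqref{eq:fermi}. After this replacement they add up to $\Ric_{\bar g,\psi_\delta}$.
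\end{itemize}
With Lemma \ref{lem:model} (ii) we conclude that
\[
\Ric_{g_\delta,f_\delta}\geq\Ric_{g,f}+\tfrac34\dd\psi_\delta^2-C\delta r^{-2}g .
\]
Since $\dd f_\delta^2=\dd f^2+\dd\psi_\delta^2+O(\delta r^{-2})$ and $\RR(g,f)\geq cg$, we obtain (i).

The Christoffel symbols of $g_\delta$ are those of $g$, plus an error $O(\delta r^{-1})$, plus
\[
A^k_{ij}:=\tfrac12g_\delta^{kl}\big(\partial_iw\,(g_\perp)_{jl}+\partial_jw\,(g_\perp)_{il}-\partial_lw\,(g_\perp)_{ij}\big).
\]
By \eqref{eq:fermi} and \eqref{eq:decay}, $A$ agrees up to $O(1)$ with the Christoffel symbols of $\bar g$, and these are $O(r^{-1})$. Moreover, $g_\delta^{-1}=\bar g^{-1}+O(r)$. It follows that
\[
\Delta_\delta\log r=\Delta_{\bar g,\psi_\delta}\log r+O(r^{-1}),\qquad
\nabla_\delta^2r=\bar\nabla^2r+O(1).
\]
Now (ii) and (iii) follow from Lemma \ref{lem:model} (iii) and (iv).

For (iv), consider a point of $\partial Q\cap U$. By transversality, its distance to $\partial Z$ is $O(r)$. By orthogonality, $P\nabla t$ vanishes along $\partial Z$. Hence $P\nabla t=O(r)$ at our point. The $g_\delta$-gradient $V$ of $t$ satisfies $PV=(1+w)^{-1}P\nabla t$, so that
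\[
g_\perp(V,-)=O(r),\qquad \dd r(V)=\dd r(PV)=O(r).
\]
The second estimate is the first claim of (iv). Since $w$ is a function of $r$, the two estimates together give $A^k_{ij}\partial_kt=O(\delta r^{-1})$. Thus $\nabla^2_\delta t=\nabla^2t+O(\delta r^{-1})$, and the second claim follows from the strict convexity of $\partial Q$.
\end{proof}

We now fix $r_0$ so small that Lemma \ref{lem:errors} (ii) yields $\Delta_\delta\log r\geq c\,r^{-2}$ on $U$.

\subsection{The conformal correction}
\label{sec:correct}

Let $\beta\colon\R\to\R$ be smooth and compactly supported, with $\beta'(0)=1$, and put $v:=\beta(t/r)$. If $\partial Q$ is empty we put $v:=0$. On the support of $v$ we have $|t|\leq Cr$. Hence, on $U$,
\[
|\partial^jv|\leq Cr^{-j}\quad(j=0,1,2),\qquad |\Delta_\delta v|\leq Cr^{-2},
\]
and $\dd v=\dd t/r$ along $\partial Q$. We define
\[
u:=\delta\,\chi\cdot(Lv-K\log r),\qquad \tilde g:=e^{2u}g_\delta,\qquad\tilde f:=f_\delta+(m-2)u .
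\]

\begin{lemma}
\label{lem:correct}
For a suitable choice of $L,K,\delta>0$, the tensor $\RR(\tilde g,\tilde f)$ is positive definite on $Q\cap\{r\geq\delta\}$, and both faces $\{t=0\}$ and $\{r=\delta\}$ are strictly convex with respect to $\tilde g$.
\end{lemma}

\begin{proof}
On $\{r\geq r_0/2\}$ the pair $(\tilde g,\tilde f)$ converges to $(g,f)$ in $C^2$ as $\delta\to0$, for fixed $K$ and $L$. So we only have to consider $U$.

Along $\{t=0\}$, Lemma \ref{lem:errors} (iv) gives
\[
\langle\dd u,\dd t\rangle_\delta=\frac{\delta}{r}\big(L|\dd t|_\delta^2-K\langle\dd r,\dd t\rangle_\delta\big)\geq cL\,\frac\delta r-CK\delta .
\]
Together with \eqref{eq:conf3} we obtain
\begin{equation}
\label{eq:old}
\tilde\nabla^2t\geq\Big(c-CK\delta+(cL-C)\frac\delta r\Big)g\qquad\text{on }\ker\dd t .
\end{equation}

The other face has the defining function $\delta-r$. Along this face,
\[
\langle\dd u,-\dd r\rangle_\delta=K|\dd r|_\delta^2-\delta L\langle\dd v,\dd r\rangle_\delta\geq cK-CL .
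\]
By Lemma \ref{lem:errors} (iii) and \eqref{eq:conf3},
\begin{equation}
\label{eq:new}
\tilde\nabla^2(\delta-r)\geq(cK-CL-C)\,g\qquad\text{on }\ker\dd r .
\end{equation}

Finally, on $U$ we have $-\Delta_\delta u\geq(cK-CL)\,\delta r^{-2}$ and $|\dd u|\leq C(K+L)\,\delta r^{-1}$. For the mixed term in \eqref{eq:conf2} we use
\[
m\,\dd u\,\dd\psi_\delta\leq\tfrac14\dd\psi_\delta^2+m^2\dd u^2,\qquad
m\,\dd u\,\dd f\leq\tfrac{c}{2}\,g+C\,\dd u^2,
\]
where $c$ is the constant of Lemma \ref{lem:errors} (i). That lemma now gives
\begin{equation}
\label{eq:interior}
\RR(\tilde g,\tilde f)\geq\tfrac c2\,g+\big(cK-CL-C-C(K+L)^2\delta\big)\,\delta r^{-2}g .
\end{equation}

We first choose $L$ so that $cL>C$ in \eqref{eq:old}. Then we choose $K$ so that $cK>CL+C+1$ in \eqref{eq:new} and \eqref{eq:interior}. For all sufficiently small $\delta$, the right hand sides of all three estimates are positive definite.
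\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:drill}]
It remains to round the corner. For small $\delta$ the two faces meet transversally, by Lemma \ref{lem:errors} (iv). For large $a$, the functions $t_1:=e^{at}-1$ and $t_2:=e^{a(\delta-r)}-1$ have positive definite $\tilde g$-Hessian near the corner. Let $\theta$ be a smooth, even, convex function with $\theta(s)=|s|$ for $|s|\geq\epsilon$, and put
\[
t':=\tfrac12\big(t_1+t_2+\theta(t_1-t_2)\big).
\]
The differential of $t'$ is a convex combination of $\dd t_1$ and $\dd t_2$. Its Hessian is at least the same convex combination of their Hessians. For small $\epsilon$, we replace the domain near the corner by $\{t'\leq0\}$. The result is an exterior of $Z$ with smooth, strictly convex boundary. All ingredients of the construction are $\tau$-invariant.
\end{proof}

\section{From weights to Ricci curvature}
\label{sec:closing}

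We now realize the weight as the warping function of a small two-sphere, and close off the boundary. Then we apply the construction to manifolds with a reflection.

\subsection{Closing the boundary}

We use the following theorem of Perelman \cite[Section 4]{Per}; detailed proofs are in \cite[Theorem 2]{BWW} and \cite{RW}.

\begin{theorem}
\label{th:perelman}
Let $M_1$ and $M_2$ be compact manifolds of positive Ricci curvature whose boundaries are identified by an isometry. If the sum of the two second fundamental forms is positive definite, then $M_1\cup M_2$ carries a smooth metric of positive Ricci curvature.
\end{theorem}

In the proof one writes the metric as $\dd s^2+g_s$ in the normal collar of the common boundary, and interpolates $g_s$ in the variable $s$. This commutes with isometries that preserve both pieces, and a final $C^2$-small smoothing can be averaged. Therefore an isometric involution that preserves $M_1$ and $M_2$ remains isometric for the new metric.

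\begin{proposition}
\label{prop:close}
Let $(g,f)$ be an admissible pair on $Q$, invariant under an involution $\tau$. Then the closed manifold
\[
\widehat Q:=(Q\times S^2)\cup_{\partial Q\times S^2}(\partial Q\times D^3)
\]
has a metric of positive Ricci curvature that is invariant under $\tau\times\mathrm{id}$.
\end{proposition}

\begin{proof}
Let $h:=e^{-f/2}$, so that $\RR(g,f)=\Ric_g-2h^{-1}\nabla^2h$. On $Q\times S^2$ we consider the warped product
\[
g_1:=g+\epsilon^2h^2g_{S^2}.
\]
Its Ricci tensor is $\RR(g,f)$ on $TQ$, it is $(\epsilon h)^{-2}+O(1)$ on unit vectors tangent to $S^2$, and it has no mixed terms. So it is positive for small $\epsilon$. The second fundamental form of the boundary is block diagonal. It is that of $\partial Q$ on $T\partial Q$, and it is bounded independently of $\epsilon$ on unit vectors tangent to $S^2$.

We identify $D^3$ with a geodesic ball $(D,g_D)$ of radius $\pi/4$ in the unit three-sphere. Let $\vartheta$ be the distance from its centre, and put $\sigma:=\cos\vartheta-\cos(\pi/4)$. Then $\sigma$ vanishes on $\partial D$, and $\Delta_D\sigma=-3\cos\vartheta\leq-2$. Let $g_\partial$ be the metric induced on $\partial Q$. On $\partial Q\times D$ we consider
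\[
g_2:=b^2g_\partial+a^2g_D,\qquad a:=\sqrt2\,\epsilon\,h|_{\partial Q},\qquad b:=e^{\kappa\epsilon^2\sigma},
\]
with a constant $\kappa>0$. The two metrics agree on $\partial Q\times S^2$.

Let $d:=\dim\partial Q$. For $V$ tangent to $\partial Q$ and $V'$ tangent to $D$, the Ricci tensor of the doubly warped product $g_2$ is
\begin{align*}
\Ric(V,V)&=\Ric_{g_\partial}(V,V)-\frac{3\,\nabla^2a(V,V)}{a}-\frac{b\Delta_Db+(d-1)|\dd b|^2}{a^2}\,g_\partial(V,V),\\
\Ric(V',V')&=2g_D(V',V')-\frac{d\,\nabla^2b(V',V')}{b}-\frac{a\Delta a+2|\dd a|^2}{b^2}\,g_D(V',V'),\\
\Ric(V,V')&=(d+1)\,\frac{V(a)\,V'(b)}{ab}.
\end{align*}
On the right, derivatives and norms refer to $g_\partial$ and $g_D$. Let $V$ and $V'$ be $g_2$-unit vectors, fix $\kappa$, and let $\epsilon\to0$. Then
\[
\Ric(V,V)\geq\kappa h^{-2}-C-o(1),\qquad \Ric(V',V')\to\infty,\qquad\Ric(V,V')\to0,
\]
uniformly, where $C$ does not depend on $\kappa$. So $g_2$ has positive Ricci curvature if $\kappa$ is large and then $\epsilon$ is small.

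The second fundamental form of $g_2$ is block diagonal, too. Its principal curvatures are $a^{-1}\partial_\vartheta\log b=O(\kappa\epsilon)$ on $T\partial Q$, and $a^{-1}$ on $TS^2$. Since $\partial Q$ is strictly convex, the sum of the two second fundamental forms is positive definite for small $\epsilon$. Now Theorem \ref{th:perelman} applies.
\end{proof}

\subsection{Exteriors of thickened domains}

Let $B$ be a closed connected $m$-manifold of positive Ricci curvature. We assume that $B$ has an isometric involution $\tau$ whose fixed point set is a connected hypersurface $Y$, and that $Y$ cuts $B$ into two halves $B_+$ and $\tau B_+$. For a compact connected domain $W\subseteq Y$ with smooth boundary we define the $(m+2)$-manifold
\[
X_W:=\partial(B_+\times D^3)\setminus\inte(W\times D^3)
=(B_+\times S^2)\cup\big((Y\setminus\inte W)\times D^3\big),
\]
with corners rounded. Its boundary is $(W\times S^2)\cup(\partial W\times D^3)$.

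\begin{lemma}
\label{lem:topology}
The homomorphism $\pi_1(\partial X_W)\to\pi_1(X_W)$ is isomorphic to $\pi_1(W)\to\pi_1(B_+)$. If $B_+$ is a disc and $W$ is acyclic, then $X_W$ is contractible.
\end{lemma}

\begin{proof}
The spaces $X_W$ and $\partial X_W$ arise from $B_+\times S^2$ and $W\times S^2$ by attaching cells of dimension at least three. This shows the first claim. If $B_+$ is a disc, then $X_W$ is simply connected, and it is the exterior of $W\times D^3$ in $S^{m+2}$. If $W$ is acyclic, then so is $X_W$, by Alexander duality.
\end{proof}

\begin{theorem}
\label{th:exterior}
Suppose $Y$ is obtained from $W$ by attaching handles of index at least two. Then the double of $X_W$ has a metric of positive Ricci curvature that is invariant under the reflection in $\partial X_W$. Moreover, $X_W$ has a metric of positive Ricci curvature with strictly convex boundary.
\end{theorem}

\begin{proof}
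We write $W=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_s=Y$, where each step attaches one handle. By descending induction we construct $\tau$-invariant domains $Q_0\subseteq\dots\subseteq Q_s=B$ with two properties:
\begin{enumerate}[(a)]
\item $Q_j$ carries a $\tau$-invariant admissible pair.
\item The half $Q_j^+:=Q_j\cap B_+$, with corners rounded, is diffeomorphic to $B_+$ by a diffeomorphism that takes the mirror $Q_j\cap Y$ onto $Y_j$.
\end{enumerate}
On $Q_s$ we use the given metric and the weight $f=0$.

Given $Q_j$, let $Z\subseteq Q_j\cap Y$ be the cocore of the last handle of $Y_j$. It is a neat disc of codimension at least two in the mirror, and so it has codimension $q\geq3$ in $Q_j$. After an isotopy inside the mirror, $Z$ meets the boundary of the mirror orthogonally. Along that boundary the outward normal of $Q_j$ is fixed by $\tau$, and is thus tangent to the mirror. Therefore $Z$ meets $\partial Q_j$ orthogonally. We let $Q_{j-1}$ be the exterior provided by Proposition \ref{prop:drill}; then (a) holds.

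The mirror of $Q_{j-1}$ is the exterior of the cocore in $Y_j$, which is isotopic in $Y$ to $Y_{j-1}$. The manifold $Q_j^+$ is obtained from $Q_{j-1}^+$ by attaching the half tube $Z\times D^q_+$ along $Z\times S^{q-1}_+$. This attaching region lies in the boundary of $Q^+_{j-1}$, outside the interior of the mirror, and the half tube is a collar on it. Absorbing this collar gives (b).

We apply Proposition \ref{prop:close} to $Q_0$. The involution exhibits $\widehat Q_0$ as the double of
\[
(Q_0^+\times S^2)\cup\big((\partial Q_0\cap B_+)\times D^3\big),
\]
which is diffeomorphic to $X_W$ by (b). This proves the first claim. In particular, $X_W$ has a metric of positive Ricci curvature with totally geodesic boundary. Let $t$ be a defining function for that boundary. We multiply the metric by $e^{2\epsilon t}$ with a small $\epsilon>0$. The Ricci curvature stays positive, and the boundary becomes strictly convex by \eqref{eq:conf3}.
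\end{proof}

\section{Domains with prescribed fundamental group}
\label{sec:domains}

In this section we provide the domains $W$ to which Theorem \ref{th:exterior} will be applied. The arguments are standard handle theory.

\subsection{Presentations and handles}

\begin{lemma}
\label{lem:handles}
Let $Y$ be a closed connected manifold of dimension $d\geq4$, and let $p\colon\Gamma\to\pi_1Y$ be an epimorphism from a finitely presented group. There is a compact connected domain $W\subseteq Y$ such that $\pi_1W\to\pi_1Y$ is isomorphic to $p$, and such that $Y$ is obtained from $W$ by attaching handles of index at least two. If $Y=S^d$, then $W$ can be chosen homotopy equivalent to the $2$-complex of any given finite presentation of $\Gamma$.
\end{lemma}

\begin{proof}
We choose a handle decomposition of $Y$ with a single $0$-handle, and we lift the classes of its $1$-handles to $\Gamma$. We complete these lifts to a generating set of $\Gamma$ by finitely many elements of $\ker p$. For each of the additional elements we introduce a cancelling pair of a $1$-handle and a $2$-handle. Let $H$ be the union of the $0$-handle and all $1$-handles. The map $\pi_1H\to\pi_1Y$ now factors as an epimorphism $\pi_1H\to\Gamma$ followed by $p$. The kernel of $\pi_1H\to\Gamma$ is the normal closure of finitely many words $R_1,\dots,R_b$.

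Each $R_i$ is trivial in $\pi_1Y$. So it is a product of conjugates of the attaching words of the $2$-handles and of their inverses. We introduce a cancelling pair of a $2$-handle and a $3$-handle, and slide the new $2$-handle over the old ones until its attaching circle represents $R_i$. The required embedded bands exist by general position, because $\partial H$ has dimension at least three and $\pi_1(\partial H)\to\pi_1H$ is surjective. Let $W$ be the union of $H$ and these $b$ new $2$-handles. Then $\pi_1W=\Gamma$, and all remaining handles have index at least two.

For $Y=S^d$ we start from the decomposition with two handles, and use the generators and relators of the given presentation.
\end{proof}

\subsection{Acyclic domains}

\begin{lemma}
\label{lem:acyclic}
Let $\Gamma$ be finitely presented, with $H_1(\Gamma;\Z)=H_2(\Gamma;\Z)=0$. Suppose that $d\geq7$, or that $d\geq4$ and $\Gamma$ has a presentation with equally many generators and relators. Then there is an acyclic compact domain $W\subseteq S^d$ with $\pi_1W\cong\Gamma$ such that $S^d$ is obtained from $W$ by attaching handles of index at least two.
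\end{lemma}

\begin{proof}
Let $E$ be the $2$-complex of a finite presentation of $\Gamma$. We have $H_1(E)=0$, and $H_2(E)$ is free abelian. If there are equally many generators and relators, then $E$ has Euler characteristic one and is acyclic. In this case Lemma \ref{lem:handles} gives the claim.

In general, Hopf's theorem and $H_2(\Gamma;\Z)=0$ show that every class in $H_2(E)$ is spherical. As in \cite{Ker}, we attach $3$-cells along a basis and obtain an acyclic $3$-complex with fundamental group $\Gamma$. We replace it by a homotopy equivalent $3$-dimensional simplicial complex, embed that in $S^d$ with $d\geq7$, and let $W$ be a smooth regular neighbourhood. By general position, $N:=S^d\setminus\inte W$ is simply connected and has connected boundary. So the pair $(N,\partial N)$ is $1$-connected.

A compact connected $d$-dimensional cobordism that is $k$-connected relative to its incoming boundary, with $k\leq d-4$, has a handle presentation on that boundary without handles of index at most $k$ \cite[Theorem 3]{Wall}. We apply this to $N$ with $k=1$.
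\end{proof}

\section{Proof of Theorem \ref{th:main} and Corollary \ref{co:main}}
\label{sec:proof}

For Theorem \ref{th:main} (i), let $N$ be a closed $l$-manifold with positive Ricci curvature and fundamental group $G$, and let $j:=n-l-2\geq3$. We take $B:=N\times S^j$ with the product metric, and let $\tau$ be the reflection in an equator of $S^j$. Then $Y=N\times S^{j-1}$ has dimension $n-3\geq4$, and $\pi_1Y=\pi_1B_+=G$. Lemma \ref{lem:handles} provides a domain $W\subseteq Y$ that realizes $p$. The manifold $X:=X_W$ has dimension $n$. It has the required metrics by Theorem \ref{th:exterior}, and the required fundamental groups by Lemma \ref{lem:topology}.

For Theorem \ref{th:main} (ii), we take the round sphere $B:=S^{n-2}$ with an equatorial reflection, and the domain $W\subseteq S^{n-3}$ of Lemma \ref{lem:acyclic}. By Lemma \ref{lem:topology}, $X:=X_W$ is contractible and $\pi_1(\partial X)\cong\Gamma$. The metrics are again provided by Theorem \ref{th:exterior}. This completes the proof of Theorem \ref{th:main}.

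We turn to Corollary \ref{co:main}. The binary icosahedral group
\[
I=\langle\,x,y\mid x^3=(xy)^2,\ y^5=(xy)^2\,\rangle
\]
is perfect. So the free product $\Gamma_k$ of $k$ copies of $I$ is perfect, and it has a presentation with $2k$ generators and $2k$ relators. The $2$-complex of this presentation is acyclic, whence $H_2(\Gamma_k;\Z)=0$. The groups $\Gamma_k$ are pairwise non-isomorphic by Grushko's theorem. Applying Theorem \ref{th:main} (ii) to them gives part (i).

Let $X$ be the manifold obtained from the infinite group $\Gamma_2$. Its double is simply connected and bounds the contractible manifold $X\times[0,1]$. By the h-cobordism theorem, it is the standard sphere. The fixed point set of the reflection is the homology sphere $\partial X$. This gives part (ii).

For part (iii) we apply Theorem \ref{th:main} (i) with $G=1$ and $l=2$. The double of $X$ is simply connected, and the fixed point set $\partial X$ of its isometric reflection is totally geodesic. \hfill$\square$

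\section*{Table of notation}
\addcontentsline{toc}{section}{Table of notation}

\begin{tabular}{@{}p{0.17\textwidth}p{0.78\textwidth}}
$\Ric_{g,f}$ & The tensor $\Ric_g+\nabla^2f$ (Section \ref{sec:weights})\\
$\RR(g,f)$ & The Bakry--\'Emery tensor $\Ric_{g,f}-\frac12\dd f^2$ (Section \ref{sec:weights})\\
$\Delta_{g,f}$ & The Laplacian with weight $f$ (Section \ref{sec:weights})\\
$\phi,\psi$ & The conformal factor and the weight of the model (Lemma \ref{lem:model})\\
$r$, $t$ & The distance to $Z$, and a defining function for $\partial Q$ (Section \ref{sec:drilling})\\
$g_\perp$ & The part of the metric along the normal discs of $Z$ (Section \ref{sec:drilling})\\
$(g_\delta,f_\delta)$ & The pair obtained by inserting the model at scale $\delta$ (Section \ref{sec:insert})\\
$\widehat Q$ & The closed manifold $\partial(Q\times D^3)$ (Proposition \ref{prop:close})\\
$X_W$ & The exterior of $W\times D^3$ in $\partial(B_+\times D^3)$ (Section \ref{sec:closing})
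\end{tabular}

\end{document}
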